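# The Null Distribution of Mardia's Skewness and Kurtosis in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mardia's skewness and kurtosis are standard tools for checking multivariate normality. Their usual calibrations are justified only in fixed dimension, and the exact variance of the skewness has been known only up to dimension three. We determine the null behaviour of both statistics in every dimension in which they are nondegenerate. We give closed formulae for the variance of the skewness and the third central moment of the kurtosis, which settles a problem left open by Nakagawa, Hashiguchi and Ono. We find necessary and sufficient conditions on the dimension for each classical calibration to be valid. We also prove that moment-matched calibrations are valid uniformly over all dimensions.

## 1. Introduction

The skewness and kurtosis of Mardia (1970) are among the most widely used statistics for testing multivariate normality; see Ebner & Henze (2020) for a review. When the dimension $p$ is fixed and the sample size $n$ grows, the skewness has a chi-squared limit and the kurtosis has a normal limit. Mardia (1974) gave the exact means and the exact variance of the kurtosis, and proposed a mean correction for the skewness.

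Further moments have been harder to obtain. Mardia & Kanazawa (1983) found the leading term of the third central moment of the kurtosis, and Mardia & Foster (1983) studied the correlation of the two statistics. Recently, Nakagawa et al. (2026) used computer algebra to find the variance of the skewness and the third central moment of the kurtosis for $p=2,3$. They proposed a moment-matched chi-squared approximation in those dimensions and left the formulae for general $p$ open.

When $p$ grows with $n$, classical normality tests can lose control of their size (Chen & Xia, 2023). This has led to procedures based on other statistics (Koizumi et al., 2014; Chen & Xia, 2023; Bing & Latremouille, 2025). To our knowledge, the limiting null law of Mardia's own statistics has not been derived in this setting. It has thus been unclear how large $p$ may be for the usual tests, and how they should be calibrated beyond that point.

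In this work we treat the whole range $1\le p\le n-2$. First, we locate the boundary of each classical calibration. The skewness test is valid if and only if $p=o(n^{2/3})$, and the kurtosis test if and only if $p=o(n^{1/2})$. Second, we obtain the two missing moments for all $n$ and $p$. Third, we approximate the joint null law uniformly in $p$.

The proofs express both statistics through three eigenfunctions of the Laplacian on a Grassmann manifold; James & Constantine (1974) give the general theory of such functions. Normal approximation uses Stein's method for eigenfunctions (Meckes, 2009) and a second-order Poincaré argument (Chatterjee, 2009). To pass from a normal limit to a necessary and sufficient condition, we compare its centre and scale with those of the reference law, as He et al. (2021) did for likelihood ratio tests.

## 2. Results for Mardia's Tests

Let $x_1,\dots,x_n$ be independent $\mathcal N_p(\mu,\Sigma)$ vectors with $\Sigma$ positive definite. Throughout,
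$$n\ge4,\qquad 1\le p\le n-2,\qquad q=n-1-p,\qquad r=\min(p,q).$$
At $p=n-1$ both statistics are constant. Put $S=n^{-1}\sum_i(x_i-\bar x)(x_i-\bar x)^{\mathrm T}$ and $g_{ij}=(x_i-\bar x)^{\mathrm T}S^{-1}(x_j-\bar x)$. The skewness and kurtosis are
$$b_1=n^{-2}\sum_{i,j}g_{ij}^3,\qquad b_2=n^{-1}\sum_i g_{ii}^2 .$$
Write $\mu_j=E(b_j)$, $\sigma_j^2=\operatorname{var}(b_j)$ and $b_j^*=(b_j-\mu_j)/\sigma_j$. Mardia (1970, 1974) showed that
$$\mu_1=\frac{p(p+2)\{(n+1)(p+1)-6\}}{(n+1)(n+3)},\qquad \mu_2=\frac{p(p+2)(n-1)}{n+1},\qquad \sigma_2^2=\frac{8(n-3)p(p+2)q(q+2)}{(n+1)^2(n+3)(n+5)}. \tag{1}$$
With $f=f_p=p(p+1)(p+2)/6$, the classical calibrations are as follows.

(I) *Skewness.* Refer $nb_1/6$ to $\chi^2_f$.

(II) *Mean-corrected skewness.* Refer $fb_1/\mu_1$ to $\chi^2_f$.

(III) *Kurtosis.* Refer $\{b_2-p(p+2)\}/\{8p(p+2)/n\}^{1/2}$ to $\mathcal N(0,1)$.

(IV) *Mean-corrected kurtosis.* Refer $(b_2-\mu_2)/\{8p(p+2)/n\}^{1/2}$ to $\mathcal N(0,1)$.

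Tests (I) and (II) reject in the upper tail, while (III) and (IV) are two-sided. A calibration is *valid* along a sequence $p=p_n$ if the Kolmogorov distance between the law of the statistic and the reference law tends to zero. Let $z_\alpha$ be the upper $\alpha$-quantile of $\mathcal N(0,1)$, and set
$$\omega(c)=(1-c)^2(1+5c),\qquad c^*=(9-\sqrt{21})/10\approx0.442 .$$

**Theorem 1.** *Each calibration is valid if and only if the condition in the second column holds. If $p\to\infty$, the rejection probability at nominal level $\alpha$ has the limit in the last column, where $\tau\in[0,\infty]$ and $c\in[0,1)$.*

| | Valid if and only if | Regime | Limiting rejection probability |
|---|---|---|---|
| (I) | $p/n^{2/3}\to0$ | $p^{3/2}/n\to\tau$ | $\Phi(-z_\alpha-\sqrt3\,\tau/2)$ |
| (II) | all limit points of $p/n$ lie in $\{0,c^*\}$ | $p/n\to c$ | $\Phi\{-z_\alpha/\omega(c)^{1/2}\}$ |
| (III) | $p/n^{1/2}\to0$ | $p/n^{1/2}\to\tau$ | $\Phi(-z_{\alpha/2}+\tau/\sqrt2)+\Phi(-z_{\alpha/2}-\tau/\sqrt2)$ |
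| (IV) | $p/n\to0$ | $p/n\to c$ | $2\Phi\{-z_{\alpha/2}/(1-c)\}$ |

The uncorrected tests fail in opposite directions. Beyond its boundary, test (I) almost never rejects, whereas test (III) rejects normal data with probability tending to one. At the usual levels, test (II) is liberal for $0<c<c^*$ and conservative for $c>c^*$.

A calibration for all $p$ requires the variance of $b_1$. Define
$$\phi_1(p)=p(p+2),\qquad \phi_2(p)=p(p+2)(p+4),\qquad \phi_3(p)=(p-1)p(p+2),$$
$$\theta=\frac{3\{(n+1)p+2(n-5)\}}{(n-3)(n+7)},$$
$$A=\frac{24(n^2+15n-4)\,\phi_2(p)\phi_2(q)}{5(n+2)(n+3)^2(n+5)(n+7)^2(n+9)},\qquad 
B=\frac{36\,\phi_3(p)\phi_3(q)}{5(n-3)(n-1)(n+2)(n+3)(n+5)} .$$

**Theorem 2.** *For all $n\ge4$ and $1\le p\le n-2$,*
$$\operatorname{cov}(b_1,b_2)=\theta\sigma_2^2,\qquad \sigma_1^2=\theta^2\sigma_2^2+A+B, \tag{2}$$
$$E(b_2-\mu_2)^3=\frac{8(n^2-5n+2)\{4(n+1)(2n^2-n-9)+pq(n^2-20n-45)\}}{(n-3)(n-1)(n+1)(n+2)(n+7)(n+9)}\,\sigma_2^2 . \tag{3}$$

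By (2), the residual $R=b_1-\mu_1-\theta(b_2-\mu_2)$ is uncorrelated with $b_2$ and has variance $A+B$. Put $R^*=R/(A+B)^{1/2}$ if $p\le q$, and $R^*=-R/(A+B)^{1/2}$ otherwise. Let $\nu=2\mu_1^2/\sigma_1^2$, and let $G_k$ be the distribution function of $(\chi^2_k-k)/(2k)^{1/2}$.

**Theorem 3.** *(i) There is an absolute constant $C$ such that, in total variation,*
$$d_{\rm TV}\{b_1^*,\mathcal N(0,1)\}\le C\Big(\frac1{\sqrt p}+\frac{\log n}{\sqrt n}\Big),\qquad d_{\rm TV}\{b_2^*,\mathcal N(0,1)\}\le C\,\frac{\log n}{\sqrt n}.$$
*(ii) As $n\to\infty$,*
$$\max_{1\le p\le n-2}\ \sup_x\big|\operatorname{pr}(\nu b_1/\mu_1\le x)-\operatorname{pr}(\chi^2_\nu\le x)\big|\to0 .$$
*(iii) As $n\to\infty$,*
$$\max_{1\le p\le n-2}\ \sup_{x,y}\big|\operatorname{pr}(b_2^*\le x,\ R^*\le y)-\Phi(x)G_{f_r}(y)\big|\to0 .$$

Part (ii) extends the approximation of Nakagawa et al. (2026) from $p=2,3$ to every dimension and proves its uniform validity. Part (i) gives uniform validity of the exactly standardized kurtosis. Part (iii) calibrates a combined test.

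**Remark 1.** If $p/n\to c\in[0,1]$, the squared correlation of $b_1$ and $b_2$ tends to $6c/(1+5c)$; see §A.4. The two statistics can therefore be treated as independent only when $p/n\to0$. A combined test should use $R^*$ in place of $b_1^*$.

## 3. Numerical Illustration

At $n=20$, Theorem 2 gives the values below. They agree with the exact values reported by Nakagawa et al. (2026), from whom the Monte Carlo estimates are also taken.

| $p$ | $\sigma_1^2$ from (2) | Monte Carlo | $E(b_2-\mu_2)^3$ from (3) | Monte Carlo |
|---|---|---|---|---|
| 2 | 0.5566 | 0.5549 | 1.8120 | 1.8033 |
| 3 | 1.4129 | 1.4137 | 2.9992 | 3.0030 |

The boundaries in Theorem 1 matter in moderate dimension. For $n=100$ and $p=20$, the normal approximation to $b_2^*$ puts the size of the nominal 5% test (III) near 26%. The limiting size of the nominal 5% test (II) is largest at $c=1/5$, where it is 7.3%.

## 4. Results for Another Measure of Skewness

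The same arguments apply to the skewness $b_3=n^{-2}\sum_{i,j}g_{ii}g_{ij}g_{jj}$ of Móri et al. (1993). For fixed $p$, $nb_3/\{2(p+2)\}$ converges in distribution to $\chi^2_p$ (Henze, 1997).

**Proposition 1.** *Let $\theta'=\{(n-11)p+8(n-2)\}/\{(n-3)(n+7)\}$. Then*
$$\operatorname{var}(b_3)=\theta'^2\sigma_2^2+A+4B/9 .$$
*The standardized $b_3$ is asymptotically normal whenever $p\to\infty$. The $\chi^2_p$ calibration is valid if and only if $p/n^{2/3}\to0$.*

## 5. Discussion

The formulae in Theorem 2 are symmetric in $p$ and $q$, apart from the coefficient $\theta$. This reflects an exact duality: $(b_2^*,R^*)$ has the same law in dimensions $p$ and $n-1-p$. It is the reason the approximations remain valid up to $p=n-2$.

All our results concern the null hypothesis, and power in growing dimension is not studied here. We also do not claim that the rates in Theorem 3(i) are optimal.

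# Supplementary Material

Section A proves the main results and Section B proves the auxiliary lemmas. The letter $C$ denotes an absolute constant that may change from line to line. In bounds for $L^k$ norms $\|\cdot\|_k$, it may depend on $k$.

## A. Proofs of the Main Results

### A.1. A decomposition on the Grassmann manifold

Put $N=n-1$, $\kappa=N/n$ and $J=I_n-11^{\mathrm T}/n$. The matrix $P=(g_{ij}/n)$ is the projection onto the column space of the centred data. By rotational invariance, it is uniform on the manifold $\mathcal G_p$ of rank-$p$ orthogonal projections with $P1=0$. Its complement $Q=J-P$ is uniform on $\mathcal G_q$. Define
$$K=\sum_iP_{ii}^2,\qquad F=\sum_{i,j}P_{ij}^3,\qquad M=\sum_{i,j}P_{ii}P_{ij}P_{jj},$$
so that $(b_1,b_2,b_3)=n(F,K,M)$.

Give $\mathcal G_p$ its usual metric (Edelman et al., 1998). Write $P=UU^{\mathrm T}$ with $U^{\mathrm T}U=I_p$. A unit-speed geodesic through $P$ has
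$$\dot U=Y,\qquad \ddot U=-UY^{\mathrm T}Y,\qquad\text{where } U^{\mathrm T}Y=0,\quad 1^{\mathrm T}Y=0,\quad \operatorname{tr}(Y^{\mathrm T}Y)=1. \tag{4}$$
Let $L$ be the Laplacian and $\Gamma(g,g')=\langle\nabla g,\nabla g'\rangle$, so that $E(g\,Lg')=-E\,\Gamma(g,g')$.

As $u$ and $v$ run through orthonormal bases of the ranges of $P$ and $Q$, the directions $\dot P=uv^{\mathrm T}+vu^{\mathrm T}$ form an orthonormal tangent basis. The corresponding accelerations are $\ddot P=2vv^{\mathrm T}-2uu^{\mathrm T}$. Summing over this basis gives
$$LP=-2NP+2pJ,\qquad \Gamma(P_{ij},P_{kl})=P_{ik}Q_{jl}+P_{il}Q_{jk}+P_{jk}Q_{il}+P_{jl}Q_{ik}. \tag{5}$$

A tilde denotes centring. With $\beta_p=9(p+4)/(n+7)$ and $\gamma_p=2(p-1)/(n-3)$, define
$$Z_1=\tilde K,\qquad Z_2=2\tilde F+3\tilde M-\beta_p\tilde K,\qquad Z_3=\tilde F-\tilde M-\gamma_p\tilde K .$$

**Lemma 1.** *We have $LZ_j=-\lambda_jZ_j$, where $(\lambda_1,\lambda_2,\lambda_3)=(4n+4,\,6n+18,\,6n-2)$. Moreover,*
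$$Z_1(Q)=Z_1(P),\qquad Z_2(Q)=-Z_2(P),\qquad Z_3(Q)=-Z_3(P),$$
*where each function is defined using the rank of its argument. Finally, $E(M)=2p(p+2)q/\{n(n+1)(n+3)\}$.*

*Proof.* See §B.1.

The eigenvalues are distinct, so the $Z_j$ are uncorrelated. Since $\theta=(\beta_p+3\gamma_p)/5$ and $\theta'=(\beta_p-2\gamma_p)/5$,
$$\tilde F=\theta Z_1+(Z_2+3Z_3)/5,\qquad \tilde M=\theta'Z_1+(Z_2-2Z_3)/5 . \tag{6}$$
In particular, $R=n(Z_2+3Z_3)/5$. If $p=1$, then $F=M$ and $Z_3=0$. By Lemma 1, $Z_3=0$ also when $q=1$.

### A.2. Proof of Theorem 2

Write $v_j(p)=E(Z_j^2)$.

**Lemma 2.** *For fixed $n$, the ratio $v_j(p)/\{\phi_j(p)\phi_j(q)\}$ does not depend on $p$. Here $1\le p\le n-2$ for $j=1,2$, and $2\le p\le n-3$ for $j=3$.*

*Proof.* See §B.2.

**Lemma 3.** *For $n\ge5$, $\;n^2v_3(2)=160(n-4)/\{(n+2)(n+3)(n+5)\}$.*

*Proof.* See §B.3.

*The variance and covariance.* By (6), $\operatorname{cov}(b_1,b_2)=\theta\sigma_2^2$ and
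$$\sigma_1^2=\theta^2\sigma_2^2+n^2v_2/25+9n^2v_3/25 .$$
For $p=1$ we have $v_3=0$ and $\theta=9/(n+7)$, and Fisher (1930) gives
$$E(b_1^2)=\frac{108(n-2)(n^2+27n-70)}{(n+1)(n+3)(n+5)(n+7)(n+9)} .$$
Subtracting $\mu_1^2+\theta^2\sigma_2^2$ yields
$$\frac{n^2v_2(1)}{25}=\frac{72n(n-2)(n^2+15n-4)}{(n+3)^2(n+5)(n+7)^2(n+9)} .$$
Now $\phi_2(1)\phi_2(n-2)=15(n-2)n(n+2)$ and $\phi_3(2)\phi_3(n-3)=8(n-4)(n-3)(n-1)$. Lemmas 2 and 3 therefore give
$$n^2v_2/25=A,\qquad 9n^2v_3/25=B, \tag{7}$$
where both sides of the second identity vanish if $r=1$. This proves (2).

*The third moment.* Put
$$H=\sum_iP_{ii}^3,\qquad D=\sum_{i,j}P_{ii}P_{jj}P_{ij}^2,\qquad D'=\sum_{i,j}P_{ij}^4,\qquad X_1=H-\frac Mn,\qquad X_2=H-\frac Fn .$$
The rules listed in §B.1 give
$$\begin{aligned}
LH&=-6(N+4)H+6\kappa(p+4)K,\\
L(K^2)&=-8(N+2)K^2-32D+8\kappa p(p+2)K+32X_1,\\
LD&=-(8N+36)D-4K^2-8D'+8\kappa(p+2)K+4(p+5)X_1+8X_2,\\
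LD'&=-(8N+24)D'-24D+24\kappa K+8(p+3)X_2 .
\end{aligned}$$
Define $[g]=E(gZ_1)/v_1$. Since $L$ is self-adjoint, $[Lg]=-4(N+2)[g]$. Also $[K]=1$, $[F]=\theta$ and $[M]=\theta'$. The first identity gives $[H]=\kappa\beta_p/3$. With $\delta=p-q$, it follows that
$$n[X_1]=\frac{3N-1}2+\frac{(3N^2-7N+10)\delta}{2(N-2)(N+8)},\qquad n[X_2]=\frac{3(N-1)}2+\frac{3(N^2-3N-2)\delta}{2(N-2)(N+8)} .$$
Let $t=[Z_1^2]=[K^2]-2\kappa p(p+2)/(N+2)$. The other three identities give
$$\begin{aligned}
(N+2)t&=8[X_1]-8[D],\\
(N+7)[D]+[K^2]+2[D']&=2\kappa(p+2)+(p+5)[X_1]+2[X_2],\\
(N+4)[D']+6[D]&=6\kappa+2(p+3)[X_2].
\end{aligned}$$
Eliminating $[D]$ and $[D']$, we obtain
$$\begin{aligned}
\frac{N(N+3)(N+10)}8\,t&=\{(q+2)(N+4)-12\}[X_1]+2(\delta+2)[X_2]+\kappa\Big\{12-\frac{2(p+2)(q+2)(N+4)}{N+2}\Big\}\\
&=\frac{N^2-3N-2}{4n(N+2)}\Big\{(N+4)^2-\frac{(N^2-18N-64)\delta^2}{(N-2)(N+8)}\Big\}.
\end{aligned}$$
Finally, $E(b_2-\mu_2)^3=nt\sigma_2^2$. Substituting $\delta^2=N^2-4pq$ and $N=n-1$ gives (3). ∎

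### A.3. Proof of Theorem 3

The Ricci curvature of $\mathcal G_p$ is $n-3$ times the metric. The uniform law therefore satisfies a logarithmic Sobolev inequality with constant $C/n$ (Bakry & Émery, 1985). By Aida & Stroock (1994), every Lipschitz function $g$ satisfies
$$\|g-Eg\|_k\le Cn^{-1/2}\|\nabla g\|_k\qquad(k\ge2). \tag{8}$$
Let $h(g)$ be the operator norm of the Hessian of $g$. It equals the supremum of $|\ddot g|$ over unit-speed geodesics through $P$.

**Lemma 4.** *If $p\le q$, then $\|h(K)\|_4\le C(p+\log n)/n$ and $\|h(F)\|_4+\|h(M)\|_4\le Cp/n$.*

*Proof.* See §B.4.

Put $Z_j^*=Z_j/v_j^{1/2}$, omitting $j=3$ when $r=1$.

**Proposition 2.** *If $\sum_ja_j^2=1$ and $W=\sum_ja_jZ_j^*$, then*
$$d_{\rm TV}\{W,\mathcal N(0,1)\}\le C\big\{n^{-1/2}\log n+(|a_2|+|a_3|)\,r^{-1/2}\big\}.$$

*Proof.* By Lemma 1 we may assume $p\le q$. By (1) and (7), $v_1$ is of order $p^2/n^3$, while $v_2$ and $v_3$ are of order $p^3/n^4$. Since $\beta_p,\gamma_p\le Cp/n$, Lemma 4 gives
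$$\|h(Z_j^*)\|_4\le Cn\epsilon_j,\qquad \epsilon_1=n^{-1/2}\log n,\quad \epsilon_2=\epsilon_3=p^{-1/2}.$$
The function $|\nabla Z_j^*|$ has second moment $\lambda_j$, and its gradient has norm at most $h(Z_j^*)$. Hence (8) gives $\|\nabla Z_j^*\|_4\le Cn^{1/2}$.

Let $\Gamma_{jk}=\Gamma(Z_j^*,Z_k^*)$. Its mean is $\lambda_j$ if $j=k$ and zero otherwise, and
$$|\nabla\Gamma_{jk}|\le h(Z_j^*)|\nabla Z_k^*|+h(Z_k^*)|\nabla Z_j^*| .$$
By (8) and Hölder's inequality, $\|\Gamma_{jk}-E\Gamma_{jk}\|_2\le Cn(\epsilon_j+\epsilon_k)$. Thus $\xi=\sum_{j,k}a_ja_k\Gamma_{jk}/\lambda_j$ satisfies
$$E|\xi-1|\le C\sum_j|a_j|\epsilon_j .$$

For continuously differentiable $\psi$, integration by parts gives $E\{W\psi(W)\}=E\{\xi\psi'(W)\}$. For a continuous test function with values in $[0,1]$, Stein's equation has a solution with $|\psi'|\le2$ (Chen et al., 2011, Lemma 2.4). Therefore $d_{\rm TV}\{W,\mathcal N(0,1)\}\le2E|\xi-1|$. ∎

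*Part (i).* The bound for $b_2^*=Z_1^*$ is immediate. By (6), $b_1^*$ has the form in Proposition 2, which gives the result when $p\le q$. If $p>q$, then $\theta\ge3/2$, and
$$a_2^2+a_3^2=\frac{A+B}{\sigma_1^2}\le C\,\frac{q^3/n^2}{q^2/n}=\frac{Cq}{n}. \tag{9}$$
The second term in Proposition 2 is then $O(n^{-1/2})$.

*Parts (ii) and (iii).* We use the classical result for fixed $p$: the statistics (I) and (III) converge jointly to independent $\chi_f^2$ and $\mathcal N(0,1)$ variables (Mardia, 1970; Mardia & Kent, 1991). They are asymptotically functions of normalized sums of Hermite polynomials of degrees three and four, respectively.

It suffices to prove convergence along every sequence $p=p_n$. By passing to subsequences, we may assume that $p$ is constant or tends to infinity. All limiting distribution functions below are continuous, so weak convergence is uniform.

For (ii) with $p$ constant, (1) and (2) give $n\mu_1/6\to f$ and $n^2\sigma_1^2/36\to2f$. Hence $\nu\to f$, and the classical result applies. If $p\to\infty$, then $\mu_1$ is of order $p^3/n$ and $\sigma_1^2\le Cp^3/n^2$, so $\nu\to\infty$. The two laws in (ii) have the same mean and variance, and both are asymptotically normal by part (i).

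For (iii), Lemma 1 shows that $(b_2^*,R^*)$ has the same law in dimensions $p$ and $q$. We may thus assume $p\le q$. If $p\to\infty$, Proposition 2 and the Cramér–Wold device give a standard bivariate normal limit, and $G_{f_p}\to\Phi$. If $p$ is constant, then $n\theta(b_2-\mu_2)\to0$ in $L^2$ and $n^2(A+B)/36\to2f$. Hence $R^*=(nb_1/6-f)/(2f)^{1/2}+o_{\rm pr}(1)$, and the classical result applies again. ∎

### A.4. Proofs of Theorem 1 and Proposition 1

For constant $p$, all calibrations are valid and all the stated conditions hold. By passing to subsequences, we may therefore assume $p\to\infty$ and $p/n\to c\in[0,1]$. Then $\theta\sim3p/n$, and (1) and Theorem 2 give
$$\frac{n^2\theta^2\sigma_2^2}{12p^3}\to6c(1-c)^2,\qquad \frac{n^2A}{12p^3}\to\frac25(1-c)^3,\qquad \frac{n^2B}{12p^3}\to\frac35(1-c)^3 . \tag{10}$$
The three limits sum to $\omega(c)$. Remark 1 follows from (10) when $c<1$ and from (9) when $c=1$. For constant $p$, it follows directly from (2).

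Standardize each statistic by the mean and standard deviation of its reference law. The result has the form $\Delta_n+\rho_nb_j^*$. Both $b_j^*$ and the standardized reference law are asymptotically standard normal. The calibration is thus valid if and only if $\Delta_n\to0$ and $\rho_n\to1$.

From (1),
$$\frac{n\mu_1}{6f}=\frac n{n+3}\Big\{1-\frac6{(n+1)(p+1)}\Big\}=1-\frac{3+o(1)}n,\qquad \mu_2-p(p+2)=-\frac{2p(p+2)}{n+1}.$$
Together with (1) and (10), this gives the following values.

| | (I) | (II) | (III) | (IV) |
|---|---|---|---|---|
| $\Delta_n$ | $\sim-\sqrt3\,p^{3/2}/(2n)$ | $0$ | $\sim-p/(2n)^{1/2}$ | $0$ |
| $\lim\rho_n^2$ | $\omega(c)$ | $\omega(c)$ | $(1-c)^2$ | $(1-c)^2$ |

Since $\omega(c)-1=c(5c^2-9c+3)$, the solutions of $\omega(c)=1$ in $[0,1]$ are $0$ and $c^*$. The conditions and the limiting rejection probabilities in Theorem 1 follow.

For Proposition 1, the variance formula follows from (6) and (7). Asymptotic normality follows as in Theorem 3(i), because $\theta'\ge1/2$ when $p>q$ and $n\ge11$. The value of $E(M)$ in Lemma 1 gives $\Delta_n\sim-p^{3/2}/(\sqrt2\,n)$. Since $\theta'\sim p/n$, (10) gives $\rho_n^2\to(1-c)^2$. The same criterion completes the proof. ∎

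## B. Proofs of the Auxiliary Lemmas

### B.1. Proof of Lemma 1

Write $x=P_{ii}$, $y=P_{jj}$ and $z=P_{ij}$. By (5), for all $i$ and $j$,
$$Lx=-2Nx+2p\kappa,\qquad Lz=-2Nz+2pJ_{ij},$$
$$\Gamma(x,x)=4x(\kappa-x),\qquad \Gamma(x,y)=4z(J_{ij}-z),$$
$$\Gamma(x,z)=2xJ_{ij}+2\kappa z-4xz,\qquad \Gamma(z,z)=\kappa(x+y)-2xy+2z(J_{ij}-z).$$
We apply the product rule $L(gg')=g\,Lg'+g'Lg+2\Gamma(g,g')$ and sum over $i,j$, using
$$\sum_jP_{ij}=0,\qquad \sum_jP_{ij}^2=P_{ii},\qquad \sum_iP_{ii}=p,\qquad \sum_{i,j}J_{ij}a_{ij}=\sum_ia_{ii}-\frac1n\sum_{i,j}a_{ij}.$$
The result is
$$\begin{aligned}
LK&=-4(N+2)K+4\kappa p(p+2),\\
LF&=-6(N+2)F-12M+6(p+2)(K-p/n),\\
LM&=-8F-(6N+16)M+2(p+8)K-2p(p+2)^2/n .
\end{aligned}$$
Consequently $LZ_1=-\lambda_1Z_1$, and
$$L(2\tilde F+3\tilde M)=-\lambda_2(2\tilde F+3\tilde M)+18(p+4)\tilde K,\qquad L(\tilde F-\tilde M)=-\lambda_3(\tilde F-\tilde M)+4(p-1)\tilde K .$$
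The eigenvalue equations follow because $(\lambda_2-\lambda_1)\beta_p=18(p+4)$ and $(\lambda_3-\lambda_1)\gamma_p=4(p-1)$. The value of $E(M)$ follows from $E(LF)=0$ and (1).

Expanding $P=J-Q$ gives
$$\tilde K(P)=\tilde K(Q),\qquad \tilde F(P)=3\tilde K(Q)-\tilde F(Q),\qquad \tilde M(P)=\tilde K(Q)-\tilde M(Q).$$
The duality follows because $\beta_p+\beta_q=9$ and $\gamma_p+\gamma_q=2$. ∎

### B.2. Proof of Lemma 2

Given $P\in\mathcal G_p$, let $u$ be uniform on the unit sphere of its range, and put $P'=P-uu^{\mathrm T}$. Then $P'$ is uniform on $\mathcal G_{p-1}$. A conditional moment of $u$ of degree $2k$ equals the corresponding moment of $\mathcal N(0,P)$ divided by $p(p+2)\cdots(p+2k-2)$. Wick's formula therefore gives
$$\begin{aligned}
E\{K(P')\mid P\}&=\Big\{1-\frac2p+\frac3{\phi_1(p)}\Big\}K,\\
E\{F(P')\mid P\}&=\Big(1-\frac3p\Big)F+\frac{6F+3M}{\phi_1(p)}-\frac{6F+9M}{\phi_2(p)},\\
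E\{M(P')\mid P\}&=\Big(1-\frac3p\Big)M+\frac{2F+7M}{\phi_1(p)}-\frac{6F+9M}{\phi_2(p)} .
\end{aligned}$$
Thus $K$, $2F+3M$ and $F-M$ are multiplied by $\phi_j(p-1)/\phi_j(p)$ for $j=1,2,3$, respectively. As functions of $p$, $\beta_p$ is proportional to $\phi_2(p)/\phi_1(p)$, and $\gamma_p$ is proportional to $\phi_3(p)/\phi_1(p)$. Hence
$$E\{Z_j(P')\mid P\}=\frac{\phi_j(p-1)}{\phi_j(p)}Z_j(P).$$

The complements $J-P$ and $J-P'$ form a uniform nested pair of ranks $q$ and $q+1$. Applying the last identity to them and using Lemma 1, we get
$$E\{Z_j(P)\mid P'\}=\frac{\phi_j(q)}{\phi_j(q+1)}Z_j(P').$$
Computing $E\{Z_j(P)Z_j(P')\}$ in both ways yields
$$v_j(p)\frac{\phi_j(p-1)}{\phi_j(p)}=v_j(p-1)\frac{\phi_j(q)}{\phi_j(q+1)},$$
which proves the lemma. ∎

### B.3. Proof of Lemma 3

Write $P=xx^{\mathrm T}+yy^{\mathrm T}$, where $(x,y)$ is a uniform orthonormal pair in $1^\perp$. Put $m_{ab}=\sum_ix_i^ay_i^b$, $s_a=m_{a0}$ and $\epsilon=1/(n-3)$. Then
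$$K=m_{40}+2m_{22}+m_{04},\qquad F-M=2(m_{21}^2-m_{30}m_{12})+2(m_{12}^2-m_{03}m_{21}).$$
Define
$$g(x,y)=m_{21}^2-m_{30}m_{12}-\epsilon(m_{22}+m_{40}-2/n).$$

Given $x$, the vector $y$ is uniform on the unit sphere of the range of $\Pi=J-xx^{\mathrm T}$, a space of dimension $n-2$. Let
$$w_i=x_i^2-1/n-s_3x_i,\qquad a_i=s_3x_i+\epsilon x_i^2,\qquad \Omega=ww^{\mathrm T}-\Pi\operatorname{diag}(a)\Pi .$$
Then $\Pi w=w$ and $\operatorname{tr}\Omega=(1+\epsilon)(s_4-2/n)$. It follows that $g(x,y)=y^{\mathrm T}\Omega_0y$ with $\Omega_0=\Omega-\Pi\operatorname{tr}(\Omega)/(n-2)$. Thus $g(x,\cdot)$ is a spherical harmonic of degree two. In particular, it is centred, and
$$Z_3=2\{g(x,y)+g(y,x)\}. \tag{11}$$

*The second moment of $g$.* Expanding
$$\operatorname{tr}\Omega_0^2=|w|^4-2\sum_ia_iw_i^2+\sum_{i,j}a_ia_j\Pi_{ij}^2-\frac{(\operatorname{tr}\Omega)^2}{n-2}$$
gives
$$\begin{aligned}
\operatorname{tr}\Omega_0^2={}&(1-\epsilon)s_4^2-2s_3s_5-2\epsilon(1+\epsilon)s_6+\Big\{1+2\epsilon+\frac{2(1-\epsilon)^2}n\Big\}s_3^2\\
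&+\Big\{\epsilon^2+\frac{2\epsilon^2+8\epsilon-2}n\Big\}s_4+\frac{1-6\epsilon-3\epsilon^2}{n^2}.
\end{aligned}$$
Wick's formula for $\mathcal N(0,J)$, normalized as in §B.2, gives
$$E(s_4)=\frac{3(n-1)}{n(n+1)},\qquad E(s_3^2)=\frac{6(n-2)}{n(n+1)(n+3)},\qquad E(s_6)=\frac{15(n-1)^2}{n^2(n+1)(n+3)},$$
$$E(s_3s_5)=\frac{60(n-1)(n-2)}{n^2(n+1)(n+3)(n+5)},\qquad E(s_4^2)=\frac{9n^3+69n^2-189n+135}{n^2(n+1)(n+3)(n+5)} .$$
Substitution yields $E(\operatorname{tr}\Omega_0^2)=10(n-2)(n-4)/\{n(n+1)(n+3)(n+5)\}$. Therefore
$$E(g^2)=\frac{2E(\operatorname{tr}\Omega_0^2)}{n(n-2)}=\frac{20(n-4)}{n^2(n+1)(n+3)(n+5)} . \tag{12}$$

*The cross moment.* Fix $x$, and let $\Delta$ be the Euclidean Laplacian in $y$ on the range of $\Pi$. If $\varphi$ is a quartic form, its degree-two harmonic component on the sphere equals that of $\Delta\varphi/\{2(n+2)\}$. This holds because $\Delta(|y|^2\psi)=2(n+2)\psi$ for every harmonic quadratic $\psi$. Up to multiples of $|y|^2$,
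$$\Delta(m_{12}^2)=8m_{22}-8m_{21}^2-4m_{30}m_{12},\qquad \Delta(m_{03}m_{21})=6m_{22}-6m_{21}^2-6m_{30}m_{12},\qquad \Delta m_{04}=-12m_{22}.$$
Since $g(y,x)=m_{12}^2-m_{03}m_{21}-\epsilon(m_{22}+m_{04}-2/n)$, its degree-two component is that of
$$\frac{-(m_{21}^2-m_{30}m_{12})+(1+6\epsilon)m_{22}}{n+2}-\epsilon m_{22}=-\frac{m_{21}^2-m_{30}m_{12}-\epsilon m_{22}}{n+2}.$$
This component is $-g(x,y)/(n+2)$. Hence $E\{g(x,y)g(y,x)\}=-E(g^2)/(n+2)$.

By (11), $v_3(2)=8(n+1)E(g^2)/(n+2)$, and (12) completes the proof. ∎

### B.4. Proof of Lemma 4

Let $d=(P_{ii})_{i\le n}$, $e=d-(p/n)1$ and $m=\max_iP_{ii}$. Let $\eta$ be the operator norm of the entrywise square $P\circ P$. Its row sums are the $P_{ii}$, so $\eta\le m$. Denote the rows of $U$ and $Y$ in (4) by $u_i$ and $y_i$. Along a unit-speed geodesic,
$$\operatorname{tr}(\dot P^2)=2,\qquad \dot d_i=2u_i^{\mathrm T}y_i,\qquad |\dot d|^2\le4m .$$
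The trace norm of $\ddot P=2YY^{\mathrm T}-2UY^{\mathrm T}YU^{\mathrm T}$ is at most 4, so $\sum_i|\ddot d_i|\le4$.

*Step 1: moment bounds.* We show that, for fixed $k$,
$$\|m\|_k\le C(p+\log n)/n,\qquad \|\eta\|_k+\big\||e|^2\big\|_k\le Cp/n . \tag{13}$$
Since $P_{ii}/\kappa$ has a beta distribution with parameters $p/2$ and $q/2$, we have $\|P_{ii}\|_l\le(p+2l)/N$ for integers $l\ge1$. Choosing $l$ of order $\max(k,\log n)$ proves the bound on $m$. It also proves the bound on $\eta$ when $p\ge\log n$.

For $i\ne j$, we have $E(P_{ij})=-p/(nN)$ and $|\nabla P_{ij}|^2\le2(P_{ii}+P_{jj})$. So (8) gives $\|P_{ij}\|_{4k}\le Cp^{1/2}/n$. When $p<\log n$, it follows that
$$\|\eta^2\|_k\le\sum_{i,j}\|P_{ij}\|_{4k}^4\le C(p^2/n^2+p^4/n^3)\le Cp^2/n^2 .$$
Finally, $E|e|^2=2pq/\{n(n+1)\}$ by (1), and $|e|$ is 2-Lipschitz. The bound on $|e|^2$ follows from (8).

*Step 2: the function $K$.* We have $|\ddot K|\le2|\dot d|^2+2m\sum_i|\ddot d_i|\le16m$. Now apply (13).

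*Step 3: the function $F$.* Differentiating twice,
$$|\ddot F|=\Big|6\sum_{i,j}P_{ij}\dot P_{ij}^2+3\operatorname{tr}\{(P\circ P)\ddot P\}\Big|\le24m .$$
This suffices when $p\ge\log n$. Otherwise, write $F=|T|^2$ with $T=\sum_iu_i^{\otimes3}$. By (4),
$$|\dot T|^2\le9\sum_{i,j}P_{ij}^2\,y_i^{\mathrm T}y_j\le9\eta,\qquad |\ddot T|\le6\sum_i|u_i||y_i|^2+3|T|\le6m^{1/2}+3|T| .$$
Hence $h(F)\le18\eta+12m^{1/2}|T|+6|T|^2$. Since $E|T|^2=\mu_1/n\le Cp^3/n^2$, (8) and (13) give $\||T|\|_k\le Cp^{3/2}/n$. For $p<\log n$, Hölder's inequality then yields $\|h(F)\|_4\le Cp/n$.

*Step 4: the function $M$.* Write $M=|w|^2$ with $w=U^{\mathrm T}d=U^{\mathrm T}e$. Then
$$\dot w=Y^{\mathrm T}e+U^{\mathrm T}\dot d,\qquad \ddot w=-Y^{\mathrm T}Yw+2Y^{\mathrm T}\dot d+U^{\mathrm T}\ddot d,$$
so $|\ddot w|\le|w|+8$. The Gram matrix of the matrices $u_iu_i^{\mathrm T}$ is $P\circ P$. Thus $\sum_i(a^{\mathrm T}u_i)^4\le\eta$ for every unit vector $a$. Two applications of the Cauchy–Schwarz inequality give
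$$(a^{\mathrm T}U^{\mathrm T}\dot d)^2\le4\sum_i(a^{\mathrm T}u_i)^2d_i\le4(p/n+|e|\eta^{1/2}).$$
Therefore $|\dot w|^2\le\zeta$, where $\zeta=2|e|^2+8(p/n+|e|\eta^{1/2})$, and $\|\zeta\|_k\le Cp/n$ by (13).

Lemma 1 gives $E|w|^2\le Cp^2/n^2$, so (8) yields $\||w|\|_k\le Cp/n$. The bound on $h(M)$ now follows from
$$h(M)\le2\zeta+2|w|^2+16|w| . \qquad ∎$$
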